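\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exam}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\wG}{\widetilde{G}}
\newcommand{\Prob}{\mathbf{P}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}

\title{Left-orderable double branched coverings of twisted polyhedral links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a method for proving that the double branched covering of a link has left-orderable fundamental group, by realizing the dual of its checkerboard graph as a bar framework in Minkowski $3$-space. It applies to links obtained from a polyhedral graph by replacing the edges with twisted bands. For every such graph, the alternating sign patterns are the only ones that give non-left-orderable groups for almost all numbers of twists. For large graphs of bounded degree and face length, the proportion of twistings that give left-orderable groups tends to one. We also verify the L-space conjecture for almost all members of an explicit family in which the negative bands form a cycle.
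\end{abstract}
\maketitle

\section{Introduction}

A non-trivial group is \emph{left-orderable} if it has a total ordering such that $g<h$ implies $fg<fh$. The L-space conjecture of Boyer, Gordon and Watson \cite{bgw} predicts that an irreducible rational homology sphere has a non-left-orderable fundamental group exactly when it is a Heegaard Floer L-space.

For the double branched covering $\Sigma_2(L)$ of a link $L$, there are good diagrammatic tools for showing that orderings do not exist. They apply to non-split alternating links \cite{bgw,gr}, and Ito's coarse presentations extend them to many non-alternating links \cite{ito,as}. Ito points out that such links are candidates for counterexamples, since their coverings might fail to be L-spaces. Excluding counterexamples of this kind in general means constructing orderings, and much less is known about that. The conjecture holds for graph manifolds \cite{bc,hrrw}, and hence for arborescent links. Orderings have also been constructed for closures of braids with large fractional Dehn twist coefficient \cite{bh}, and for links whose complements carry pseudo-Anosov flows with non-meridional degeneracy loci \cite{bgh}. For fillings of manifolds with many cusps there is a structure theory of taut foliations transverse to a given flow \cite{mz}, but it does not produce orderings.

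The aim of this paper is to construct orderings directly from a diagram based on an arbitrary polyhedron. Let $\Gamma$ be a simple $3$-connected plane graph, and replace each edge $e$ by a band with $a_e$ half twists. The boundary of the resulting surface is a link, which is alternating if all the $a_e$ have the same sign. Write $Y(a)$ for its double branched covering.

Theorem \ref{thm:converse} is a converse to the theorem on alternating links: for every non-constant choice of signs, $\pi_1(Y(a))$ is left-orderable for a set of labelings $a$ of positive density. Theorem \ref{thm:cycle} identifies an explicit source of orderings. If some cycle of $\Gamma$ consists of negative edges and the form $\sum (dx_e)^2/a_e$ is positive definite, then $\pi_1(Y(a))$ is left-orderable, apart from a set of labelings of density zero. From it we deduce our main result, Theorem \ref{thm:generic}: \emph{among graphs of bounded degree and face length, the density of labelings with left-orderable $\pi_1(Y(a))$ tends to one as the graph grows.} Theorem \ref{thm:euler} gives sign patterns for which every sufficiently long twisting is left-orderable. Finally, Theorem \ref{thm:nls} shows that the manifolds in Theorem \ref{thm:cycle} are not L-spaces when the cycle contains all the negative edges and the positive labels are large.

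These results fall short of the L-space conjecture for double branched coverings. They need all bands to be highly twisted, and most of them allow an exceptional set of density zero.

Here is the idea. Brunner's presentation of $\pi_1(Y(a))$ has a generator $W_e$ for each edge and a generator $R_f$ for each face. We send every $W_e$ to the center of $\widetilde{PSL}_2(\R)$, as is done with the regular fiber of a Seifert space in \cite{ehn}. The relations then say that $R_l^{-1}R_r$ is a rotation through a prescribed small angle whenever $l$ and $r$ are adjacent faces. To first order, this asks for a placement of the dual graph in $\mathfrak{sl}_2(\R)\cong\R^{2,1}$ with timelike edges of prescribed lengths. We find one by minimizing the energy of a nonlinear electrical network. Gluck's rigidity theorem for planar graphs \cite{gl} then lets us pass from the Lie algebra to the group.

Section 2 recalls the presentation, and Section 3 develops the framework method. Section 4 contains the theorems on left-orderability, and Section 5 relates them to the L-space conjecture.

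\section{Presentation of the fundamental group}

\subsection{Twisted polyhedral links}

Throughout, $\Gamma$ is a \emph{polyhedral graph}: a simple $3$-connected plane graph, with vertices $V$, edges $E$ and faces $F$. Its dual $\Gamma^*$ is also simple. Orient each edge $e$, and let $e^-,e^+,l(e),r(e)$ be its tail, head, left face and right face. For functions $x$ on $V$ and $y$ on $F$, put
\[ dx_e=x(e^+)-x(e^-),\qquad \delta y_e=y(r(e))-y(l(e)). \]
A \emph{circulation} is a vector $J\in\R^E$ with $\sum J_e\,dh_e=0$ for all $h\in\R^V$. By planarity, the circulations are exactly the vectors $\delta y$ with $y\in\R^F$.

A \emph{labeling} is a vector $a\in(\Z\setminus\{0\})^E$. Take a disc for each vertex and a band with $a_e$ signed half twists along each edge. Let $L(a)$ be the boundary of this surface, and put $Y(a)=\Sigma_2(L(a))$.

\begin{lem}\label{lem:irr}
If $|a_e|\geq6$ for all $e$, then $Y(a)$ is irreducible.
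\end{lem}
\begin{proof}
Since $\Gamma$ is simple and $3$-connected, the diagram of $L(a)$ is prime and twist-reduced, and its twist regions are the bands. A link having such a diagram with at least two twist regions, each of at least six crossings, is hyperbolic \cite{fp}. So $L(a)$ is prime and non-split, and $Y(a)$ is irreducible by the equivariant sphere theorem.
\end{proof}

\subsection{Brunner's presentation}

We use the following theorem in the form given in \cite[Theorem 1]{ito}.

\begin{thm}[Brunner \cite{br}]
If $L(a)$ is non-split, then $\pi_1(Y(a))$ has generators $W_e$ $(e\in E)$ and $R_f$ $(f\in F)$, and the following relations:
\begin{enumerate}
\item $W_e=(R_{l(e)}^{-1}R_{r(e)})^{a_e}$ for each edge $e$;
\item the product of the $W_e^{\pm1}$ along any closed edge path is trivial;
\item $R_{f_0}=1$ for the unbounded face $f_0$.
\end{enumerate}
\end{thm}

Let $\wG$ be the universal covering group of $PSL_2(\R)$. It acts faithfully on the line, preserving orientation, so it is left-orderable. Its Lie algebra $\fg$ has the basis
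\[ I=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad H_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad H_2=\begin{pmatrix}0&1\\1&0\end{pmatrix}, \]
and its center is infinite cyclic, generated by $z=\exp(\pi I)$.

\begin{lem}\label{lem:rep}
Suppose $|a_e|\geq6$ for all $e$. Suppose also that there are a non-constant $k\in\Z^V$ and elements $g_f\in\wG$ $(f\in F)$ such that $g_{l(e)}^{-1}g_{r(e)}$ is conjugate to $\exp(\pi\,dk_e\,I/a_e)$ for each $e$. Then $\pi_1(Y(a))$ is left-orderable.
\end{lem}
\begin{proof}
Send $W_e$ to $z^{dk_e}$ and $R_f$ to $g_{f_0}^{-1}g_f$. Since $z$ is central, all three types of relation hold. The resulting homomorphism is non-trivial because $k$ is not constant. A closed orientable irreducible $3$-manifold group with a non-trivial homomorphism to a left-orderable group is left-orderable \cite[Theorem 1.1]{brw}, so Lemma \ref{lem:irr} finishes the proof.
\end{proof}

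\section{Lorentzian frameworks}

\subsection{Frameworks and stresses}

The determinant is a Lorentzian form on $\fg$:
\[ \det(tI+s_1H_1+s_2H_2)=t^2-s_1^2-s_2^2. \]
We call $t$ the \emph{time coordinate}. A vector $X$ is \emph{timelike} if $\det X>0$. In that case put $\tau(X)=\sgn(t)\sqrt{\det X}$. Then $X$ is conjugate under $\wG$ to $\tau(X)I$.

A \emph{framework} is a map $y\colon F\to\fg$, that is, a placement of the vertices of $\Gamma^*$. A \emph{stress} on $y$ is a vector $\omega\in\R^E$ such that, for every face $f$,
\[ \sum_{f'}\omega_{ff'}\,(y(f')-y(f))=0. \]
Here $f'$ runs over the faces adjacent to $f$, and $ff'$ denotes their common edge. We call $y$ \emph{independent} if its only stress is zero. Since $\det$ is non-degenerate, this is equivalent to the map $y\mapsto(\det\delta y_e)_{e\in E}$ being a submersion at $y$.

The definition of a stress does not involve a metric. Gluck \cite{gl} proved that almost every placement in $\R^3$ of the $1$-skeleton of a triangulated sphere has no non-zero stress. As $\Gamma^*$ is a spanning subgraph of such a $1$-skeleton, \emph{independent frameworks are dense}.

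\begin{defn}
A vector $b\in(\R\setminus\{0\})^E$ is \emph{realizable} if there are $x\in\R^V$ and an independent framework $y$ such that, for every $e$,
\begin{equation}\label{eq:real}
\delta y_e\text{ is timelike and }\tau(\delta y_e)=b_e\,dx_e.
\end{equation}
We write $\cR$ for the set of realizable vectors.
\end{defn}

\begin{lem}\label{lem:closure}
The set $\cR$ is an open semialgebraic cone. If \eqref{eq:real} holds for some $x$ and some framework $y$, independent or not, then $b$ lies in the closure of $\cR$.
\end{lem}
\begin{proof}
Openness follows from the submersion property. Scaling $y$ shows that $\cR$ is a cone, and it is semialgebraic by the Tarski--Seidenberg theorem. If \eqref{eq:real} holds, then every $dx_e$ is non-zero. Choose an independent framework $y'$ close to $y$. Then $(\tau(\delta y'_e)/dx_e)_e$ is realizable and close to $b$.
\end{proof}

\subsection{From frameworks to orderings}

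\begin{lem}\label{lem:ift}
Let $y^0$ be an independent framework such that the time coordinate of each $\delta y^0_e$ is non-zero, of sign $\sigma_e$. Then there are $\eta_1>0$ and a neighborhood $O$ of $(\det\delta y^0_e)_e$ in $\R^E$ with the following property. If $0<\eta<\eta_1$, $\sigma_e\theta_e>0$ for all $e$, and $(\theta_e^2)_e\in O$, then there are $g_f\in\wG$ such that each $g_{l(e)}^{-1}g_{r(e)}$ is conjugate to $\exp(\eta\theta_eI)$.
\end{lem}
\begin{proof}
Put
\[ D_\eta(y)_e=\eta^{-1}\log\bigl(\exp(-\eta\,y(l(e)))\exp(\eta\,y(r(e)))\bigr). \]
This is smooth in $(\eta,y)$ near $(0,y^0)$, with $D_0(y)=\delta y$. Apply the implicit function theorem, with $\eta$ as a parameter, to $y\mapsto(\det D_\eta(y)_e)_e$. It gives $\eta_1$ and $O$ such that every point of $O$ is attained, for every $\eta<\eta_1$, at some $y$ near $y^0$. We may assume that the time coordinate of $D_\eta(y)_e$ still has sign $\sigma_e$ there. For the point $(\theta_e^2)_e$ we get $\tau(D_\eta(y)_e)=\theta_e$. Take $g_f=\exp(\eta\,y(f))$.
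\end{proof}

The \emph{density} of a set $S$ of labelings is the limit of $|S\cap[-N,N]^E|/(2N)^{|E|}$ as $N\to\infty$. The \emph{lower density} is the corresponding lower limit. Write $a^{-1}$ for the vector $(1/a_e)_e$. Let $\Prob$ be the probability distribution of $b=\alpha^{-1}$, where $\alpha$ is uniformly distributed in $[-1,1]^E$. For a semialgebraic cone $U$, the labelings with $a^{-1}\in U$ have density $\Prob(U)$.

\begin{prop}\label{prop:order}
For each compact $K\subset\cR$ there is $\varepsilon_0>0$ such that $\pi_1(Y(a))$ is left-orderable whenever $a^{-1}\in\varepsilon K$ with $0<\varepsilon<\varepsilon_0$. Consequently, for each open cone $U\subset\cR$, the labelings such that $a^{-1}\in U$ and $\pi_1(Y(a))$ is left-orderable have lower density at least $\Prob(U)$.
\end{prop}
\begin{proof}
By compactness it suffices to treat a neighborhood of one point $b\in\cR$. Take $x$ and $y^0$ as in the definition, and $\eta_1$ and $O$ as in Lemma \ref{lem:ift}. Choose $x'\in\Q^V$ close to $x$ and a small neighborhood $B$ of $b$, so that $\theta_e=b'_e\,dx'_e$ satisfies the hypotheses of that lemma for every $b'\in B$. Choose a positive integer $M$ with $k=Mx'\in\Z^V$.

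Suppose $a^{-1}=\varepsilon b'$ with $b'\in B$, and put $\eta=\pi M\varepsilon$. Then $\eta\theta_e=\pi\,dk_e/a_e$. For small $\varepsilon$ we have $\eta<\eta_1$ and $|a_e|\geq6$, so Lemmas \ref{lem:ift} and \ref{lem:rep} apply.

For the last statement, let $K'$ be a finite union of closed boxes in the set $\{\alpha\in(-1,1)^E:\alpha^{-1}\in U\}$. For large $N$, the first statement applies to every labeling in $NK'$. Now exhaust that set by such $K'$.
\end{proof}

\subsection{Producing realizable vectors}

We think of $b_e$ as the conductance of $e$, and allow it to be negative. Define a quadratic form on $\R^V/\text{constants}$ by
\[ Q_b(x)=\sum_{e\in E}b_e\,(dx_e)^2. \]
We write $\ind$ for the number of negative eigenvalues of a form.

\begin{lem}\label{lem:current}
Fix an edge $e_0$. For all $(b_e)_{e\neq e_0}$ outside a proper algebraic subset, there are $x'\in\R^V$ and $y'\in\R^F$ with
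\[ \delta y'_{e_0}=-1,\qquad \delta y'_e=b_e\,dx'_e\neq0\quad(e\neq e_0). \]
If signs are prescribed for the $b_e$ $(e\neq e_0)$ and one of them is positive, then this can be achieved with those signs and with $dx'_{e_0}>0$.
\end{lem}
\begin{proof}
Consider the linear system
\[ \sum_{e\neq e_0}b_e\,dx'_e\,dh_e=dh_{e_0}\qquad\text{for all }h\in\R^V. \]
Where it is non-singular, $dx'$ is a rational function of $b$. The numbers $b_e\,dx'_e$, completed by $-1$ on $e_0$, form a circulation $\delta y'$.

Let $e_1\neq e_0$. Some cycle of $\Gamma$ contains both $e_0$ and $e_1$. Removing $e_0$ from it leaves a path $P$, which we extend to a spanning tree $T$ of $\Gamma-e_0$. If $b$ is non-zero exactly on $T$, then the system is non-singular, and
\[ dx'_{e_1}=\pm1/b_{e_1},\qquad dx'_{e_0}=\sum_{e\in P}1/b_e. \]
So $dx'_{e_1}$ is not the zero rational function, which proves the first statement. For the second, let $e_1$ be a positive edge. Choose $b$ on $T$ with the prescribed signs and with $b_{e_1}$ small, so that $dx'_{e_0}>0$. Then perturb $b$ to a generic vector with the prescribed signs.
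\end{proof}

For a cycle $C$ of $\Gamma$, let $U_C\subset\R^V/\text{constants}$ be the subspace of functions that are constant on $C$.

\begin{defn}
Let $\Omega_C$ be the set of $b\in(\R\setminus\{0\})^E$ such that $b_e<0$ for all $e\in C$, and such that $Q_b$ and $Q_b|_{U_C}$ are non-degenerate and have the same index.
\end{defn}

This is an open semialgebraic cone. It contains every $b$ that is negative on $C$ and has $Q_b$ positive definite.

\begin{prop}\label{prop:energy}
The set $\cR\cap\Omega_C$ is dense in $\Omega_C$. Hence $\Prob(\Omega_C\setminus\cR)=0$.
\end{prop}
\begin{proof}
Let $b\in\Omega_C$, and let $\mathcal H$ be the $Q_b$-orthogonal complement of $U_C$. Then $Q_b$ is positive definite on $\mathcal H$. For $e\in C$, let $\varphi_e$ be the even function with $\varphi_e(0)=0$ and
\[ \varphi_e'(s)=\sqrt{1+b_e^2s^2}-|b_e|s\qquad(s>0). \]
Then $0\leq\varphi_e(s)\leq|s|$, and $\varphi_e(s)-|s|$ has a Lipschitz derivative on $\R$. Consider the energy
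\[ \mathcal E(x)=\tfrac12Q_b(x)-\sum_{e\in C}\varphi_e(dx_e). \]
It tends to $+\infty$ at infinity in $\mathcal H$, so it attains its minimum on $\mathcal H$ at some point $x$.

We claim that $dx_e\neq0$ for every $e\in C$. Suppose $dx_e=0$. Since $\mathcal H$ is complementary to $U_C$, there is $h\in\mathcal H$ with $dh_e\neq0$. By convexity of the absolute value,
\[ \mathcal E(x+th)+\mathcal E(x-th)-2\mathcal E(x)\leq-2|t\,dh_e|+O(t^2). \]
This is negative for small $t\neq0$, which contradicts minimality.

So $\mathcal E$ is smooth at $x$. Its differential vanishes on $\mathcal H$ by minimality, and on $U_C$ because $x\in\mathcal H$. Using $b_e<0$ on $C$, we find that the differential is $h\mapsto\sum J_e\,dh_e$, where
\[ J_e=\begin{cases}b_e\,dx_e&(e\notin C),\\-\sgn(dx_e)\sqrt{1+b_e^2(dx_e)^2}&(e\in C).\end{cases} \]
Thus $J$ is a circulation, say $J=\delta u$ with $u\in\R^F$.

Let $\xi\in\R^F$ be $1$ on the faces inside $C$ and $0$ on the others, and put $y=uI+\xi H_1$. For $e\in C$ we have $\det\delta y_e=J_e^2-1=(b_e\,dx_e)^2$, and $J_e$ has the sign of $b_e\,dx_e$. So \eqref{eq:real} holds on $C$. For $e\notin C$ we have $\delta y_e=b_e\,dx_e\,I$, so \eqref{eq:real} holds unless $dx_e=0$.

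To remove this exception, fix $e_0\in C$ and assume that $b$ avoids the algebraic subset of Lemma \ref{lem:current}. Replace $(x,y)$ by $(x+tx',\,y+ty'I)$ for small $t>0$. Off $C$, the identity $\delta y_e=b_e\,dx_e\,I$ persists, and both sides are now non-zero. On $C$, condition \eqref{eq:real} holds after changing $b_e$ by an amount that tends to $0$ with $t$. By Lemma \ref{lem:closure}, $b$ lies in the closure of $\cR$.

This proves density. The set $\Omega_C\setminus\cR$ is semialgebraic with empty interior, so it has measure zero.
\end{proof}

\section{Left-orderable double branched coverings}

\subsection{A converse to the theorem on alternating links}

\begin{thm}\label{thm:converse}
Let $\Gamma$ be a polyhedral graph, and choose a sign for each edge. If all the signs agree, then no labeling with these signs has left-orderable $\pi_1(Y(a))$. Otherwise, the labelings with these signs and with left-orderable $\pi_1(Y(a))$ have positive lower density.
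\end{thm}
\begin{proof}
In the first case $L(a)$ is a non-split alternating link, and the statement is proved in \cite{bgw}. In the second case let $e_0$ be a negative edge. Take $(b_e)_{e\neq e_0}$, $x'$ and $y'$ from the second part of Lemma \ref{lem:current}, and put $b_{e_0}=-1/dx'_{e_0}<0$. Then $x'$ and the framework $y'I$ satisfy \eqref{eq:real}. By Lemma \ref{lem:closure}, $\cR$ meets the orthant of the given signs in a non-empty open cone. Apply Proposition \ref{prop:order}.
\end{proof}

\subsection{Cycles of negative bands}

\begin{thm}\label{thm:cycle}
Let $C$ be a cycle in a polyhedral graph. The labelings such that $a^{-1}\in\Omega_C$ and $\pi_1(Y(a))$ is not left-orderable have density zero.

In particular, outside a set of labelings of density zero, the following holds: if $Q_{a^{-1}}$ is positive definite and $\pi_1(Y(a))$ is not left-orderable, then the negative edges form a forest.
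\end{thm}
\begin{proof}
The labelings with $a^{-1}\in\Omega_C$ have density $\Prob(\Omega_C)$. By Propositions \ref{prop:order} and \ref{prop:energy}, those among them with left-orderable $\pi_1(Y(a))$ have lower density at least $\Prob(\Omega_C\cap\cR)=\Prob(\Omega_C)$. The second statement follows because $\Gamma$ has finitely many cycles.
\end{proof}

\begin{exam}
Let $\Gamma$ be the tetrahedron, with negative labels on a triangle $C$ and positive labels on the other three edges. This is the sign pattern of \cite[Theorem 3(1)]{ito}, which gives non-left-orderable groups when the labels on $C$ are $-1$. Now let the labels be $-q$ on $C$ and $p$ elsewhere. Minimizing $Q_{a^{-1}}$ over the value at the fourth vertex leaves
\[ \Bigl(\frac1{3p}-\frac1q\Bigr)\sum_{e\in C}(dx_e)^2. \]
So the form is positive definite when $q>3p$. Almost all labelings in an open cone around these give left-orderable groups.
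\end{exam}

\subsection{Large polyhedra}

The condition $b\in\Omega_C$ involves the whole graph. We now show that, with high probability, it is forced by a local pattern around some face.

\begin{thm}\label{thm:generic}
For every $\Delta$ and every $\varepsilon>0$ there is $n_0$ with the following property. Let $\Gamma$ be a polyhedral graph with at least $n_0$ edges, all of whose vertex degrees and face lengths are at most $\Delta$. Then the labelings for which $\pi_1(Y(a))$ is left-orderable have lower density at least $1-\varepsilon$.
\end{thm}
\begin{proof}
By Propositions \ref{prop:order} and \ref{prop:energy}, it is enough to show that $\Prob(\bigcup_C\Omega_C)\geq1-\varepsilon$. Under $\Prob$ the $b_e$ are independent, and each has probability density $1/(2b^2)$ on $|b|\geq1$. Put $\gamma=\varepsilon/4$.

\smallskip\noindent\textbf{Step 1: a neighborhood of a face.}
Let $f$ be a face with boundary cycle $C$. Let $S_f$ be the set of vertices of the faces that share an edge with $f$, so that $|S_f|\leq\Delta^2$. Let $E_f$ be the set of edges with both ends in $S_f$. Each of these faces shares exactly one edge with $f$, so the graph $(S_f,E_f\setminus C)$ is connected. Writing $\|x\|=\max x-\min x$ for $x\in\R^{S_f}$, the Cauchy--Schwarz inequality gives
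\begin{equation}\label{eq:poincare}
\sum_{e\in E_f\setminus C}(dx_e)^2\geq\|x\|^2/\Delta^2.
\end{equation}

Let $U_f\subset U_C$ be the space of functions constant on $S_f$. The restriction $Q_b|_{U_f}$ is given by a symmetric matrix $\Lambda$ indexed by $V\setminus S_f$, which does not involve the edges of $E_f$. Its determinant is a polynomial in $b$ that is positive for positive $b$, so $\Lambda$ is almost surely invertible. In that case each $x\in\R^{S_f}$ has a unique extension $\hat x$ that is $Q_b$-orthogonal to $U_f$, and
\[ Q_b(\hat x)=\sum_{e\in E_f}b_e(dx_e)^2+M_f(x),\qquad M_f(x)=\sum_{e=vw}b_e\,x(v)^2-\beta^{\mathsf T}\Lambda^{-1}\beta. \]
The last sum is over the edges from $v\in S_f$ to $w\notin S_f$, of which there are at most $\Delta^3$. The vector $\beta$ is given by $\beta_w=\sum_{e=vw}b_e\,x(v)$.

\smallskip\noindent\textbf{Step 2: the rest of the graph is usually harmless.}
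Let $B_f$ be the event that $\Lambda$ is invertible and $|M_f(x)|\leq t\|x\|^2$ for all $x$. We claim that $\Prob(B_f)\geq1-\gamma$ for some $t$ depending only on $\gamma$ and $\Delta$. The argument is a form of Wegner's estimate \cite{we}.

Adding a constant to $x$ does not change $M_f(x)$, so assume $\min x=0$. Choose $T$, depending only on $\gamma$ and $\Delta$, so that with probability at least $1-\gamma/2$ all the edges leaving $S_f$ have $|b_e|\leq T$. It remains to bound the block of $\Lambda^{-1}$ indexed by the set $S'$ of their outer endpoints. Put $m=|S'|\leq\Delta^3$; there is nothing to prove if $m=0$.

For each $w\in S'$ choose one edge $e_w$ joining $w$ to $S_f$. The variable $b_{e_w}$ appears in $\Lambda$ only as a summand of the diagonal entry at $w$. Taking a Schur complement, the block is almost surely $(D+A)^{-1}$. Here $D=\operatorname{diag}(b_{e_w})$, and $A$ is a symmetric matrix that does not depend on these variables.

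Fix $A$. Adding $s$ to all the diagonal entries of $D$ shifts every eigenvalue of $D+A$ by $s$. So on each line in the direction $(1,\dots,1)$, the values of $s$ for which there is an eigenvalue in $[-\rho,\rho]$ have measure at most $2m\rho$. The joint probability density of the $b_{e_w}$ is at most $1$. Hence the probability that $D\in[-T,T]^m$ and that there is such an eigenvalue is at most $2m\rho(4T)^{m-1}$. This is less than $\gamma/2$ for a suitable $\rho=\rho(\gamma,\Delta)$. Otherwise the block has norm at most $1/\rho$, and the claim follows.

\smallskip\noindent\textbf{Step 3: a good local pattern.}
Put $\kappa=\Delta^2(t+2\Delta+1)$. Let $A_f$ be the event that $-2\leq b_e<0$ on $C$ and $b_e\geq\kappa$ on $E_f\setminus C$. Its probability is bounded below by a positive constant depending only on $\gamma$ and $\Delta$. It is independent of $B_f$, because $B_f$ involves only edges outside $E_f$.

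On $A_f\cap B_f$, inequality \eqref{eq:poincare} gives $Q_b(\hat x)\geq\|x\|^2$. So $Q_b$ is positive definite on the orthogonal complement of $U_f$. Since $U_f\subset U_C$, both $Q_b$ and $Q_b|_{U_C}$ are non-degenerate, with the same index as $Q_b|_{U_f}$. Thus $b\in\Omega_C$.

\smallskip\noindent\textbf{Step 4: many trials.}
Choose a maximal family of faces whose sets $S_f$ are pairwise disjoint. By the bound $\Delta$, its size tends to infinity with $|E|$. Let $X$ count the faces in the family for which $A_f$ holds, and let $X'$ count those for which $A_f$ holds and $B_f$ fails. The mean $\mu$ of $X$ tends to infinity with $|E|$.

The events $A_f$ are independent, so $\Prob(X<\mu/2)\leq4/\mu$ by Chebyshev's inequality. The mean of $X'$ is at most $\gamma\mu$, so $\Prob(X'\geq\mu/2)\leq2\gamma$ by Markov's inequality. Therefore $X>X'$ with probability at least $1-2\gamma-4/\mu$, which exceeds $1-\varepsilon$ when $|E|$ is large. If $X>X'$, then Step 3 applies to some face.
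\end{proof}

\subsection{Sign patterns for which all long twistings are left-orderable}

For some sign patterns there is no exceptional set, and no restriction on the ratios of the labels. Suppose that all vertices of $\Gamma$ have even degree. Color the faces red and blue so that adjacent faces have different colors, and orient every edge to have a red face on its right.

\begin{thm}\label{thm:euler}
There is $N=N(\Gamma)$ with the following property. Number the vertices by any bijection $k\colon V\to\{1,\dots,|V|\}$. If $a_e\,dk_e>0$ and $|a_e|\geq N$ for all $e$, then $\pi_1(Y(a))$ is left-orderable.
\end{thm}
\begin{proof}
By Koebe's theorem \cite{ko}, there are discs with disjoint interiors in the plane spanned by $H_1$ and $H_2$, one for each face, such that adjacent faces give tangent discs. Let $p_f$ and $\rho_f$ be their centers and radii. Put $y^0(f)=p_f+\rho_fI$ for red faces and $y^0(f)=p_f-\rho_fI$ for blue faces. Every $\delta y^0_e$ has determinant zero and positive time coordinate.

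We check that $y^0$ is independent by Cauchy's argument, as is done for disc packings in \cite{cgt}. Suppose $\omega\neq0$ is a stress. Put $\omega'_{ff'}=(\rho_f+\rho_{f'})\omega_{ff'}$, and let $u_{ff'}$ be the unit vector from $p_f$ towards $p_{f'}$. The stress equation at $f$ says that
\[ \sum_{f'}\omega'_{ff'}\,h(u_{ff'})=0 \]
for every affine function $h$ on the plane.

Cauchy's lemma states that a simple plane graph with signed edges, and with at least one edge, has a non-isolated vertex with at most two sign changes around it. Apply it to the support of $\omega'$, drawn with straight edges between the centers. At the vertex $f$ so obtained, the vectors $u_{ff'}$ are distinct points of the unit circle. Some affine function $h$ therefore has the sign of $\omega'_{ff'}$ at $u_{ff'}$ whenever $\omega'_{ff'}\neq0$. This contradicts the equation.

Lemma \ref{lem:ift} now gives $\eta_1$ and a neighborhood $O$ of $0$. Fix $\eta\in(0,\eta_1)$ and put $\theta_e=\pi\,dk_e/(\eta a_e)>0$. For large $N$ we have $(\theta_e^2)_e\in O$, and Lemma \ref{lem:rep} applies.
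\end{proof}

\section{Remarks on the L-space conjecture}

A rational homology sphere $Y$ is an \emph{L-space} if $\widehat{HF}(Y)$ has rank $|H_1(Y;\Z)|$. The conjecture predicts that none of the manifolds shown to be left-orderable in Section 4 is an L-space. We confirm this when the negative edges form a single cycle. We use the theorem of Ozsv\'ath and Szab\'o that every symplectic filling of an L-space has $b_2^+=0$ \cite[Theorem 1.4]{os}.

\begin{thm}\label{thm:nls}
Let $C$ be a cycle in a polyhedral graph $\Gamma$. There is $N$ with the following property. Suppose $a_e<0$ for $e\in C$ and $a_e\geq N$ for $e\notin C$. If $Q_{a^{-1}}$ is non-degenerate and $\ind Q_{a^{-1}}\leq|C|-2$, then $Y(a)$ is not an L-space.
\end{thm}
\begin{proof}
Allow the label $0$ for an untwisted band and the label $\infty$ for a deleted band. All the manifolds $Y(a)$ are Dehn fillings of one manifold, which has a boundary torus for each edge. On the torus of $e$, let $\mu_e$ and $\lambda_e$ be the slopes of the labels $\infty$ and $0$. The label $a_e$ then has slope $\lambda_e-a_e\mu_e$. All the bands have the same local model. So, reversing the orientation of the manifold if necessary, we may assume that every $(\mu_e,\lambda_e)$ is oriented as a meridian--longitude pair. Let $Y_1$ be the manifold with labels $a_e$ on $C$ and $\infty$ elsewhere. Attaching a $2$-handle with framing $\lambda_e-a_e\mu_e$ for each $e\notin C$ gives a cobordism $W$ from $Y_1$ to $Y(a)$.

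\smallskip\noindent\textbf{Step 1: $W$ lies in a Stein filling of $Y(a)$.}
Let $Y_0$ be the manifold with labels $0$ on $C$ and $\infty$ elsewhere. Its branch set bounds a flat annulus together with some discs, so $Y_0$ is a connected sum of copies of $S^1\times S^2$. Let $K_e\subset Y_0$ be the cores of the filling solid tori. For $e\in C$, the knot $K_e$ is the lift of an arc crossing the annulus. These knots are parallel copies, along the framing $\mu_e$, of the curve $S^1\times\{\mathrm{pt}\}$ in one summand.

The Gluck twist changes the framing of this curve by one. So we may choose a standard Stein fillable contact structure on $Y_0$ in which the $K_e$ $(e\in C)$ are Legendrian with contact framing $\mu_e$. Make the other $K_e$ Legendrian in their complement, with contact framings $\lambda_e-t_e\mu_e$. Put $N=1+\max(0,\max_e t_e)$, which does not depend on $a$.

For $e\in C$ the pair $(\lambda_e,-\mu_e)$ is a meridian--longitude pair for $K_e$. So the label $a_e$ is the surgery with coefficient $-1/|a_e|$ relative to the contact framing, which is Legendrian surgery on $|a_e|$ push-offs of $K_e$. For $e\notin C$ the label $a_e$ is Legendrian surgery on a stabilization of $K_e$. By Eliashberg's theorem (see \cite{go}), $Y(a)$ has a Stein filling that contains $W$.

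\smallskip\noindent\textbf{Step 2: $b_2^+(W)>0$.}
The manifold with all labels $\infty$ bounds a boundary sum of $|V|-1$ copies of $S^1\times B^3$. Attach the $2$-handles for the edges of $C$ to obtain $X_1$, with boundary $Y_1$, and put $X=X_1\cup W$. The handle of $e$ is attached along a curve representing $e^+-e^-$, so $H_2(X;\R)$ is the space $Z$ of circulations. The faces of $\Gamma$ lift to disjoint planar surfaces with boundary slopes $\lambda_e$. The intersection form would therefore vanish if all the labels were $0$, and in general it is
\[ J\mapsto-\sum_{e\in E}a_eJ_e^2. \]

Consider the form $\sum a_eJ_e^2$ on all of $\R^E$, which has index $|C|$. The orthogonal complement of $Z$ consists of the vectors $(dx_e/a_e)_e$, and the form restricts there to $Q_{a^{-1}}$. Hence
\[ b_2^+(X)=|C|-\ind Q_{a^{-1}}\geq2. \]

The space $H_2(X_1;\R)$ is spanned by the circulation around $C$, whose square is positive. So $H_1(Y_1;\R)\to H_1(X_1;\R)$ is injective. By the Mayer--Vietoris sequence, $H_2(X;\R)$ is the orthogonal sum of $H_2(X_1;\R)$ and the image of $H_2(W;\R)$. Thus $b_2^+(W)=b_2^+(X)-1>0$, and the theorem of Ozsv\'ath and Szab\'o shows that $Y(a)$ is not an L-space.
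\end{proof}

\begin{cor}
Let $C$ be a cycle in a polyhedral graph. Consider the labelings that are negative exactly on $C$ and have $Q_{a^{-1}}$ positive definite. Outside a set of density zero, $Y(a)$ has left-orderable fundamental group and is not an L-space. In particular, it satisfies the L-space conjecture.
\end{cor}
\begin{proof}
Combine Theorems \ref{thm:cycle} and \ref{thm:nls}. The labelings with some $|a_e|<N$ have density zero.
\end{proof}

The family in the corollary has positive density whenever deleting the edges of $C$ leaves $\Gamma$ connected, for example when $C$ bounds a face. To see this, take the labels on $C$ much larger in absolute value than the others.

Three questions remain open here. We do not know whether the exceptional set in Theorem \ref{thm:cycle} contains labelings whose entries are all arbitrarily large. We have not shown that the manifolds in Theorems \ref{thm:generic} and \ref{thm:euler} fail to be L-spaces. And Theorem \ref{thm:nls} predicts orderings when $0<\ind Q_{a^{-1}}\leq|C|-2$, a range in which the energy of Proposition \ref{prop:energy} has no minimum.

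\begin{thebibliography}{99}
\bibitem{as} H. Abchir and M. Sabak, \emph{Infinite families of non-left-orderable L-spaces}, arXiv:2104.14930.
\bibitem{bc} S. Boyer and A. Clay, \emph{Foliations, orders, representations, L-spaces and graph manifolds}, Adv. Math. 310 (2017).
\bibitem{bgh} S. Boyer, C. McA. Gordon and Y. Hu, \emph{Recalibrating $\R$-order trees and $\mathrm{Homeo}_+(S^1)$-representations of link groups}, arXiv:2306.10357.
\bibitem{bgw} S. Boyer, C. McA. Gordon and L. Watson, \emph{On L-spaces and left-orderable fundamental groups}, Math. Ann. 356 (2013).
\bibitem{bh} S. Boyer and Y. Hu, \emph{Taut foliations in branched cyclic covers and left-orderable groups}, Trans. Amer. Math. Soc. 372 (2019).
\bibitem{brw} S. Boyer, D. Rolfsen and B. Wiest, \emph{Orderable 3-manifold groups}, Ann. Inst. Fourier 55 (2005).
\bibitem{br} A. M. Brunner, \emph{The double cover of $S^3$ branched along a link}, J. Knot Theory Ramifications 6 (1997).
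\bibitem{cgt} R. Connelly, S. Gortler and L. Theran, \emph{Rigidity for sticky discs}, Proc. R. Soc. A 475 (2019).
\bibitem{ehn} D. Eisenbud, U. Hirsch and W. Neumann, \emph{Transverse foliations of Seifert bundles and self homeomorphism of the circle}, Comment. Math. Helv. 56 (1981).
\bibitem{fp} D. Futer and J. Purcell, \emph{Links with no exceptional surgeries}, Comment. Math. Helv. 82 (2007).
\bibitem{gl} H. Gluck, \emph{Almost all simply connected closed surfaces are rigid}, in Geometric Topology, Lecture Notes in Math. 438, Springer, 1975.
\bibitem{go} R. Gompf, \emph{Handlebody construction of Stein surfaces}, Ann. of Math. 148 (1998).
\bibitem{gr} J. Greene, \emph{Alternating links and left-orderability}, arXiv:1107.5232.
\bibitem{hrrw} J. Hanselman, J. Rasmussen, S. D. Rasmussen and L. Watson, \emph{L-spaces, taut foliations, and graph manifolds}, Compos. Math. 156 (2020).
\bibitem{ito} T. Ito, \emph{Non-left-orderable double branched coverings}, Algebr. Geom. Topol. 13 (2013); theorem numbers refer to the 2011 preprint arXiv:1106.1499.
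\bibitem{ko} P. Koebe, \emph{Kontaktprobleme der konformen Abbildung}, Ber. S\"achs. Akad. Wiss. Leipzig 88 (1936).
\bibitem{mz} T. Massoni and J. Zung, \emph{Ziggurats, taut foliations, and contact structures}, arXiv:2608.30031.
\bibitem{os} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom. Topol. 8 (2004).
\bibitem{we} F. Wegner, \emph{Bounds on the density of states in disordered systems}, Z. Phys. B 44 (1981).
\end{thebibliography}

\end{document}
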